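# How Fat Is the Tree of a Recurrent Walker? Height and Leaves in the No Restart Random Walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the No Restart Random Walk (NRRW), a walker moves on a tree and attaches a leaf to its position every $s$ steps. For even $s$, the walker is known to be null recurrent and the height of the tree is known to diverge. The limiting fraction of leaves is known to be at least $2/3$, and to equal $1$ when $s=2$. We determine the growth rates behind these statements. For every even $s$, almost surely, after $t$ steps:

- the height of the tree is $(1+o(1))\log\log t/\log(1+2/s)$;
- the number of non-leaf vertices is $t^{s/(s+2)+o(1)}$, so the fraction of leaves tends to $1$;
- the walker has changed parity $(\log\log t)^{1+o(1)}$ times and has visited the root at most $\exp\big((\log\log t)^{1+o(1)}\big)$ times.

Both constants come from one variational problem for the local times of the walker.

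## 1 Introduction

A random walk lets a growing network choose where to attach new vertices using only local information [6, 16]. In the NRRW model of Amorim, Figueiredo, Iacobelli and Neglia [4], a single walk makes all the choices. Given a step parameter $s$, the model runs as follows.

0. Place the walker on one vertex, the root, which carries a self-loop.
1. Perform $s$ steps of simple random walk on the present graph.
2. Attach a new leaf at the walker's position, and repeat from 1.

Iacobelli, Figueiredo and Neglia [11] proved that the walker is transient for $s=1$ and recurrent for even $s$. For even $s$ they also showed that the fraction of leaves is asymptotically at least $1-1/(1+2\zeta(s/2))$. This bound equals $1$ for $s=2$ and decreases to $2/3$ as $s\to\infty$. Iacobelli, Ribeiro, Valle and Zuaznábar [12] later settled the odd case by proving ballisticity. For even $s$ they proved null recurrence and divergence of the height. Subsequent work concerns variants that may grow at every step [3, 5, 9, 10]. In particular, a strong bias towards the root gives logarithmic height [5]. We know of no earlier rate for the height with $s$ even, and of no improvement of the bound on the leaves.

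How rarely does the recurrent walker come back, and how fat is its tree? Let $H(t)$ be the height after $t$ steps, and let $I(t)$ be the number of vertices that have a child. Theorems 1 and 2 show that, for every even $s$, almost surely
$$\frac{H(t)}{\log\log t}\longrightarrow\frac1{\log(1+2/s)},\qquad \frac{\log I(t)}{\log t}\longrightarrow\frac{s}{s+2}.$$
Corollary 2 gives a quantitative form of recurrence. The second limit replaces the bound of [11] by the exact value $1$ and identifies the exponent of the error. Simulations in [4] suggest that for large $s$ the degree distribution is that of preferential attachment. For fixed even $s$, this cannot persist as the tree grows. For comparison, in the model with restarts and one step, the number of non-leaves among $n$ vertices is known to be at most $n^{9/10}$ with high probability [2].

The mechanism is as follows. Write $s=2k$. A vertex of the right parity at which the walker spends local time $x^2$ collects about $e^{x^2/k}$ children. Each child later has local time $(x+a)^2$, when its parent has $x^2$, with probability about $e^{-a^2}$. A large generation therefore contains vertices with exceptional local times, and these produce a much larger generation. At best, the logarithm of the population is multiplied by $1+1/k$ in each generation.

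Several of our tools are classical. Exponential clocks go back to Rubin (see [7]). The Markov structure of local times on trees goes back to [13], and was used for a tree-building walk in [5]. The nearly Gaussian behaviour of their square roots is familiar from Ray–Knight theorems (see [1]). Optimizing under nonnegative partial entropies is the method of Derrida's generalized random energy model [8]. The decomposition by parity is from [11].

Section 2 fixes notation. Section 3 bounds the growth of subtrees by a variational problem. Section 4 treats the height and the leaves, and Section 5 lists what remains open.

## 2 The Model

Throughout, $s=2k$ and $\lambda=1+1/k$. The letters $c,C$ denote positive constants that depend only on $s$, unless stated otherwise. The root is $o$, and the *level* of a vertex is its distance to $o$. As in [11], the loop counts twice in the degree of $o$. The number of vertices after $t$ steps is $N(t)=\lfloor t/s\rfloor+1$.

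We use two known results. Almost surely, every vertex is visited infinitely often and the loop is traversed infinitely often [11, Theorem 2 and the remark after it]. Two increasing, or two decreasing, square-integrable functions of a Poisson process are positively correlated (the Harris inequality, [14, Theorem 20.4]).

**Phases.** Phase $j$ runs from the $(j-1)$-th traversal of the loop until just before the $j$-th. Let $T_j$, $N_j$, $H_j$ and $\mathcal F_j$ be the tree, its size, its height and the history at the end of phase $j$. A vertex is *active* in phase $j$ if its level has the parity of $j-1$, and *passive* otherwise.

After an even number of steps the walker is at an active vertex. So only active vertices receive children, and a new vertex stays a leaf for the rest of its phase. Hence $H_j\le H_{j-1}+1$ and $H_j\le j$. Since one of any $k$ consecutive even numbers is a multiple of $s$, we also have the following rule.

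> **(R)** If $k$ consecutive departures from $u$ go to leaves, a vertex is added during these round trips. It is added to $u$ if $u$ is active, and to one of the leaves if $u$ is passive.

**Clocks.** We run the walk in continuous time. Each oriented edge $(u,w)$ has a Poisson clock of rate $1$, and the loop has a clock of rate $2$. The clocks of edges leaving $u$ run only while the walker is at $u$, and the walker follows the edge that rings. The jump chain is NRRW. The time spent at $u$ is its *local time*, and the clock from $u$ to its parent is its *up-clock*. A *visit* to $u$ lasts from an entry from the parent until the return to the parent.

Every excursion out of a subtree containing $o$ returns to the vertex it left. Therefore the walk watched only on such a subtree is a function of the clocks of that subtree.

**Lemma 1.**

(a) Given $\mathcal F_b$, a vertex of $T_b$ at level $l\ge1$ is visited in each later phase with probability $1/(2l+1)$, independently over the phases.

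(b) Let $E_0,E_1,\dots$ be standard exponentials and let $K$ be Poisson of mean $y$, all independent. Put $L=E_0+\dots+E_K$. For $a\ge0$,
$$c\,e^{-(a+1)^2}\le \mathbb P\big(\sqrt L\ge\sqrt y+a\big)\le e^{-a^2}.$$

*Proof.* (a) Watch the walk on the path from $o$ to the vertex. Excursions that reach the vertex occur at rate $1/l$ in the local time of $o$, and the phase ends at rate $2$.

(b) Let $\xi$ be a standard complex Gaussian. Both $L$ and $|\sqrt y+\xi|^2$ have Laplace transform $(1+\theta)^{-1}e^{-\theta y/(1+\theta)}$. Now use $\sqrt y+\operatorname{Re}\xi\le|\sqrt y+\xi|\le\sqrt y+|\xi|$. ∎

**Blocks.** Fix $b$ and a vertex $v\in T_b$ of level $l\ge1$. Let $b_1$ be the first phase after $b$ in which $v$ is passive and visited. Let $b_{i+1}$ be the first phase after $b_i$, of the opposite parity, in which $v$ is visited. *Block $i$* of $v$ consists of the phases in $[b_i,b_{i+1})$ that have the parity of $b_i$.

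From phase $b_1$ on, every visit to $v$ lies in a block. Inside the subtree of $v$, a block acts like a single phase, and generation $i$ below $v$ is active in block $i$. Let $y_i(v)$ be the local time of the parent of $v$ in block $i$ after the first entry to $v$. When we work up to a phase $J$, the last block begun is cut at the end of phase $J$.

Let $\mathcal G_{b,l}$ be generated by $\mathcal F_b$, the clocks on the part of $T_b$ at levels less than $l$ (including the loop), and, for each $v\in T_b$ of level $l$, the phases $b_i$ and the first entry times in them. This information does not involve the clock into $v$ during a block after its first ring. So, given $\mathcal G_{b,l}$, the numbers of entries to these vertices in their blocks are independent, with laws $1+\mathrm{Poisson}(y_i(v))$. They are also independent of the later up-clocks of these vertices and of the later clocks inside their subtrees.

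For the root we take $b=1$ and $\mathcal G_{1,0}=\mathcal F_1$, let block $i$ be phase $i+1$, and put $y_i=0$. Its local time in a block is exponential of rate $2$, so the upper bound in Lemma 1(b) applies to it.

A *star* is a vertex that has at least one child and no grandchildren.

## 3 Growth of subtrees with $s$ even

We estimate the progeny of a family of stars. The number of steps modulo $s$ depends on the whole tree, so different subtrees are not independent. We use only estimates that hold whatever this residue is.

### 3.1 A variational problem

The *data* are $Q>0$, $M\ge0$ and $X=(X^1,\dots,X^r)\in[0,\infty)^r$. They will describe $e^Q$ stars with $e^M$ children each and with $y_i=(X^i)^2$. A *plan* consists of nonnegative vectors $a_p=(a_p^i)_{\max(p,1)\le i\le r}$, one for each *stage* $p=0,\dots,r$. With $|\cdot|$ the Euclidean norm, put
$$x_p^i=X^i+\sum_{p'\le p}a_{p'}^i,\qquad g_0=M,\qquad g_p=\frac{(x_p^p)^2}{k}\quad(p\ge1),$$
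$$S_p=Q+\sum_{i<p}g_i-\sum_{i\le p}|a_i|^2 .$$
The plan is *feasible* if every $S_p\ge0$, and its *value* is $S_r+g_r$.

Let $V_r=V_r(Q,M,X)$ be the largest value of a feasible plan. Let $V_r^{(h)}$ be the largest value when at most $h-1$ of $a_1,\dots,a_r$ are nonzero. For $r'<r$, the quantity $V_{r'}$ uses the first $r'$ coordinates of $X$. These quantities are nondecreasing in $r$ and in the data, and $V_r(\kappa Q,\kappa M,\sqrt\kappa X)=\kappa V_r(Q,M,X)$.

**Lemma 2.** We have $V_r^{(h)}\le\lambda^h(Q+M+|X|^2)$ and $\sqrt{V_r^{(2)}}\le\sqrt M+3(|X|+\sqrt Q)$.

*Proof.* Let $\Phi_p=S_p+g_p+\sum_{i>p}(x_p^i)^2/k$ and $\Phi_{-1}=Q+M+|X|^2/k$. The value is $\Phi_r$. Put $B=S_{p-1}+g_{p-1}$ and $x=(x^i_{p-1})_{i\ge p}$ for $p\ge1$, and put $B=Q+M$ and $x=X$ for $p=0$. Then $|a_p|^2\le B$, and
$$\Phi_{p-1}=B+|x|^2/k,\qquad \Phi_p=B-|a_p|^2+|x+a_p|^2/k .$$
Thus $\Phi_p=\Phi_{p-1}$ if $a_p=0$. In general, $|x+a_p|^2\le\lambda|x|^2+(k+1)|a_p|^2$ gives
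$$\Phi_p\le\lambda\Big(B-|a_p|^2+\frac{|x+a_p|^2}{k+1}\Big)\le\lambda\Phi_{p-1}.$$
This proves the first bound.

For the second, let $Y=|X|+\sqrt Q$. Then $|x_0|\le Y$ and $\Phi_0\le Q+M+Y^2$. One further nonzero stage increases $\Phi$ by at most $2|x||a_p|\le2Y\sqrt{\Phi_0}$. So the square root of the value is at most $\sqrt{\Phi_0}+Y\le\sqrt M+3Y$. ∎

The next lemma says that one more block multiplies a large value by almost exactly $\lambda$.

**Lemma 3.** Let $r\ge1$ and $0<\varepsilon\le1$, and let $X^\circ$ be $X$ with its last coordinate set to zero. Then
$$V_r(Q,M,X)\le(\lambda+\varepsilon)V_{r-1}+C|X|^2/\varepsilon,$$
$$V_{r-1}\le\lambda^{-1}(1+\varepsilon)^kV_r(Q,M,X^\circ)+C(Q+M+|X|^2)/\varepsilon .$$

*Proof.* The value and the $S_p$ are concave in the variables $(a_p^i)^2$, and the zero plan is strictly feasible. So Lagrange duality holds [15, §28]. With multipliers $\eta_p\ge0$, define $1/\gamma_p=1+\sum_{p'\ge p}\eta_{p'}$ for $0\le p\le r+1$. The Lagrangian is
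$$Q/\gamma_0+\sum_p g_p/\gamma_{p+1}-\sum_p|a_p|^2/\gamma_p .$$
Write $\Gamma_i=\gamma_0+\dots+\gamma_i$ and $d_i=k\gamma_{i+1}-\Gamma_i$. The terms involving coordinate $i$ have supremum
$$\sup_{A\ge0}\Big[\frac{(X^i+A)^2}{k\gamma_{i+1}}-\frac{A^2}{\Gamma_i}\Big].$$
This equals $(X^i)^2/d_i$ if $d_i>0$, and is infinite if $d_i<0$. The case $d_i=0$ is covered by multiplying $\gamma_p$ by $(1+\delta)^p$ and letting $\delta\to0$. By homogeneity,
$$V_r=\inf_\gamma\ \gamma_{r+1}\Big[\frac Q{\gamma_0}+\frac M{\gamma_1}+\sum_{i=1}^r\frac{(X^i)^2}{d_i}\Big].\tag{1}$$
The infimum is over *admissible* sequences, meaning $0<\gamma_0\le\dots\le\gamma_{r+1}$ with $d_1,\dots,d_r>0$. These satisfy $\Gamma_p\le(k+1)\gamma_p$ for all $p$.

Take an admissible sequence for $r-1$ and append $\gamma_{r+1}=(\lambda+\varepsilon)\gamma_r$. Then $d_r\ge k\varepsilon\gamma_r$, and (1) gives the first inequality.

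The second follows from Lemma 2 if $r\le k$. Otherwise let $\gamma$ be admissible for $r$, and put $m=r-k$. Define $\bar\gamma_p=\gamma_p$ for $p\le m$, and
$$\bar\gamma_{p+1}=\max(\bar\gamma_p,\bar\Gamma_p/k)\qquad(p\ge m).$$
By induction, $\bar\gamma\le\gamma$, and $\bar\gamma_{p+1}\le\lambda\bar\gamma_p$ for $p\ge m$. The second term attains the maximum at the latest after $k$ equal terms, and from then on successive ratios equal $\lambda$. Hence $\lambda\bar\gamma_r=\bar\gamma_{r+1}\le\gamma_{r+1}$.

Now set $\gamma_p'=(1+\varepsilon)^{(p-m)_+}\bar\gamma_p$ for $p\le r$. We have $d_i'=d_i$ for $i<m$, and $d_i'\ge\varepsilon\Gamma_i'\ge c\varepsilon\gamma_r'$ for $m\le i<r$. Also $\gamma_r'\le\lambda^{-1}(1+\varepsilon)^k\gamma_{r+1}$. Insert $\gamma'$ in formula (1) for $V_{r-1}$, and take the infimum over $\gamma$. ∎

### 3.2 Upper bound

**Lemma 4.** Let $u$ be $v$ or a descendant of $v$, present with degree $D$ at the start of a block of $v$. Condition on the past, on $\mathcal G_{b,l}$, and on the clocks along the path from the parent of $v$ to $u$. These determine the local time $L$ of $u$ in the block. The expected degree of $u$ at the end of the block is at most
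$$CD(1+Y)e^{L/k},\qquad Y=\sum_z e^{-z/k},$$
where $z$ runs over the rings of the up-clock of $u$, timed from the start of the block. For $v=o$ the same holds, conditioning on the loop and the path from $o$ to $u$, with $Y=0$ if $u=o$.

*Proof.* We may assume that $u$ is active. Its new children stay leaves during the block. Split the arrivals at $u$ into runs, each consisting of one arrival from an old neighbour followed by $n\ge0$ returns from new children. Such a run adds at most $1+n/k$ children.

Let $f(z)$ be the expected number of new children at local time $z\le L$, and let $U(z)$ count the rings of the up-clock. Then
$$f(z)\le1+U(z)+Dz+\frac1k\int_0^zf .$$
Here $f$ is finite by comparison with a Yule process. Gronwall's inequality gives $f(L)\le e^{L/k}(1+Y+kD)$. ∎

**Proposition 1.** Let $J$ be large and $b<J$. Let $\Sigma$ be a $\mathcal G_{b,l}$-measurable set of at most $e^Q$ stars of $T_b$ at level $l$. Suppose that each $v\in\Sigma$ has at most $e^M$ children and $b_1=b+1$, begins exactly $r$ blocks by phase $J$, and satisfies $y_i(v)\le(X^i)^2$. Put $Q^+=Q+C_0J^2$ and $(X^+)^i=X^i+2J+2$, for a suitable constant $C_0$. With conditional probability at least $1-e^{-J^2}$, both statements below hold.

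(a) For all $r'\le r$ and $h\ge1$, the number of descendants of $\Sigma$ within $h$ generations that are born by the end of block $r'$ is at most $\exp V_{r'}^{(h)}(Q^+,M,X^+)$.

(b) Each $v\in\Sigma$ has total local time at most $(|X^+|+\sqrt{Q^+})^2$ in its blocks.

The same holds for $\Sigma=\{o\}$, with $b=1$, $Q=0$, $X=0$ and $M=\log N_1$.

*Proof.* Consider a line of descent $u_0,\dots,u_h$ with $u_0\in\Sigma$ and $h\ge0$. Let $\tau_n$ be the block in which $u_n$ is born, with $\tau_n=0$ if $u_n\in T_b$. Then $\tau_1<\dots<\tau_h$. Write $L^i$ for local time in block $i$, and set $L^i(u_{-1})=y_i(u_0)$. Fix $r'$ with $\tau_h\le r'\le r$, and define
$$\alpha_n^i=\Big\lfloor\big(\sqrt{L^i(u_n)}-\sqrt{L^i(u_{n-1})}\big)_+\Big\rfloor\qquad(\tau_n<i\le r').$$
The *type* of the line is $(r',\tau,\alpha)$.

Associate with a type a plan of length $r'$ for the data $(Q^+,M,X^+)$, as follows. Put $p_0=0$ and $p_n=\tau_n+1$ for $n\ge1$. Let $a_{p_n}^i=(\alpha_n^i-1)_+$, and let all other entries vanish. Since $h\le J$, we have $\sqrt{L^i(u_n)}\le x_{p_n}^i$. In particular, the last vertex of the line present at the start of block $i$, which we call the tip, has local time at most $kg_i$ in that block.

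We claim that the expected number of lines of a given type is at most
$$C^J\exp\Big(Q+\sum_{i\le\tau_h}g_i-\sum_{n,i}(\alpha_n^i)^2\Big),\tag{2}$$
where the first sum is omitted if $h=0$.

To see this, fix $u_0$ and proceed block by block. At the end of block $i$, consider the partial lines that agree with the type so far. Give each a weight equal to the degree of its last vertex if $i<\tau_h$, and equal to $1$ otherwise. The initial total weight is at most $3e^M$, and is $1$ if $h=0$.

Within a block, the local times along a line form a Markov chain: a vertex is entered a Poisson number of times, or one more for $u_0$, and each visit contributes a standard exponential. By Lemma 1(b), the lower bounds prescribed by $\alpha$ in block $i$ hold with probability at most $\prod_ne^{-(\alpha_n^i)^2}$. If $i\le\tau_h$, the total weight descending from a line is at most the final degree of its tip. By Lemma 4, this contributes a further factor $C(1+Y)e^{g_i}$.

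The variable $Y$ is increasing in the up-clock of the tip, whereas a lower bound on the tip's local time is a decreasing event. By the Harris inequality we may replace $Y$ by its mean, which is at most $k$. Multiplying over the blocks proves (2).

Let $\omega(\alpha)=\prod_{n,i}6\pi^{-2}(1+\alpha_n^i)^{-2}$, which sums to $1$ over $\alpha$. There are at most $2J^2$ entries in $\alpha$, and at most $(J+1)2^{J+1}$ choices of $(r',\tau)$. Moreover $(1+\alpha)^4e^{-\alpha^2}\le Ce^{-(\alpha-1)_+^2}$. Apply Markov's inequality to each type with failure probability $e^{-2J^2}\omega(\alpha)$. For $C_0$ large, with probability at least $1-e^{-J^2}$, every type has at most
$$e^{-J^2}\omega(\alpha)\exp\Big(Q^++\sum_{i\le\tau_h}g_i-\sum_p|a_p|^2\Big)\tag{3}$$
lines.

If a line exists, then (3) is at least $1$ for each of its initial segments. This gives $S_{p_n}\ge0$ whenever $p_n\le r'$. At other stages $S_p$ cannot decrease, so the plan is feasible. If $h\ge1$ and $r'=\tau_h$, the argument of the last exponential in (3) is the value of the plan, and at most $h-1$ stages after stage $0$ are nonzero. Summing over types gives (a). Taking $h=0$ and $r'=r$ gives $|a_0|^2\le Q^+$, and hence (b). ∎

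### 3.3 Lower bound

For any plan, feasible or not, define
$$\hat S_p=Q+\sum_{i<p}g_i-\sum_{i\le p}\big(|a_i+\mathbf 1|^2+C_1r\big).$$
Here $\mathbf 1$ is the vector of ones and $C_1$ is a large constant.

**Proposition 2.** Fix $r\ge1$, $M\ge0$, a vector $X$ with $X^r=0$, and a plan. Let $\Sigma$ be a $\mathcal G_{b,l}$-measurable set of stars of $T_b$ at level $l\ge1$. Suppose that each has at least $e^M$ children and satisfies $y_i\ge(X^i)^2$ for $i<r$.

Given $\mathcal G_{b,l}$, there are i.i.d. variables $Z(v)$, $v\in\Sigma$, whose law depends only on $M$, $X$ and the plan, with the following property. During the first visit to $v$ in its block $r$, at least $Z(v)$ descendants of $v$ at level $l+r$ receive their first child, and each of them collects at least $ce^{g_r}$ children.

Moreover, if $Q=\log q$ and all $\hat S_p\ge\Delta$, then a sum of $q$ independent copies of $Z(v)$ is at least $e^{\hat S_r}$ with probability at least $1-(r+1)\exp(-e^\Delta/8)$.

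*Proof.* Label the children of each vertex in the order in which they receive their first child. This identifies the non-leaves below $v$ with finite sequences of integers, and $v$ has generation $0$. Attach the following independent variables to each label $u$ of generation $p\le r$. They are used if $u=v$, or if $u$ receives its first child in block $p$. Local time is counted separately in each block, and only once $u$ has a child.

- In each block $i\ge\max(p,1)$, $u$ has an up-clock. If $p\ge1$, it also has an entry clock, which drives the jumps from the parent to $u$ after the parent's local time $1$. For $u=v$, the entry clock is the unrevealed part of the clock into $v$.
- If $p\ge1$, a unit Poisson process on $[0,\infty)^2$ is used in block $p$. A point $(z,z')$ causes a jump from $u$ to a leaf at local time $z$ if $z'$ is at most the current number of its leaves.
- Exponentials $E_1,E_2,\dots$ and uniform marks are used during the first unit of local time of $u$ in block $p+1$. There $u$ is passive and has a fixed number $n$ of children. Its jumps to children have waiting times $E_1/n,E_2/n,\dots$. Such a jump goes to a leaf exactly when its mark is at most the current fraction of leaves among the children.

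All other jumps and choices use further independent randomness. The jump rates are the correct ones, so this constructs NRRW.

Put $x_{-1}=X$. We call $u$ *good* if its own variables satisfy the three conditions below.

*(G1) Local times.* For each $i\ge\max(p,1)$, let $K$ count the rings of the entry clock in a window of length $(x_{p-1}^i)^2$. The window starts at time $2$ if $p\ge1$, and at the first entry if $p=0$. We require that the first ring of the up-clock come after time $2$, and that its $(K+1)$-th ring come after time $2+(x_p^i)^2$. If $1\le p<i$, we also require a ring of the entry clock in $(1,2]$.

By lack of memory and Lemma 1(b), (G1) has probability at least $\exp(-|a_p+\mathbf 1|^2-Cr)$.

*(G2) Growth, for $p\ge1$.* In block $p$, run an auxiliary chain $(n,m)$ started from $(1,0)$. Each planar point with $z'\le n$ increases $m$ by one, and $(n,k)$ is identified with $(n+1,0)$. Each ring of the up-clock resets $m$ to zero. By (R) and induction on $n$, the true number of leaves of $u$ is at least $n$.

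The passages from $n$ to $n+1$ have independent durations. Each waits for $k$ consecutive successes in trials of rate $n+1$ and success probability $n/(n+1)$. Its mean is therefore $(1+1/n)^k-1=k/n+O(n^{-2})$, and its variance is $O(n^{-2})$. By Chebyshev's inequality, for a suitable $C_2$, the chain reaches
$$m_p=\max\big(1,\lfloor e^{g_p-C_2}\rfloor\big)$$
by local time $kg_p$ with probability at least $1/2$. This event is (G2). For $p=0$, put $m_0=\lceil e^M\rceil$.

Deleting a ring of the up-clock can only increase $kn+m$ at all later times. Thus (G1) and (G2) are both decreasing in the up-clock. They share no other variables, so they are positively correlated.

*(G3) Branching, for $p<r$.* Put $G=\lceil m_p/4k\rceil$, and split the first $kG$ marks into $G$ consecutive groups of $k$. We require that $E_1+\dots+E_{kG}\le m_p$, and that at least $2^{-k-1}G$ groups have all their marks below $1/2$. This event has probability at least $c$ and is independent of (G1) and (G2).

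Suppose that $u$ starts block $p+1$ with $n\ge m_p$ children, all leaves, and that (G1) and (G3) hold. Then these $kG$ jumps occur in the first unit of local time, with no jump to the parent among them. By (R), each group with small marks gives a leaf its first child, unless more than half the children already have one. So at least $\nu_p=\lceil ce^{g_p}\rceil$ children receive their first child during this unit of time.

Now retain $v$ if it is good. Recursively, retain the good labels among the first $\nu_p$ children of each retained label of generation $p$. By induction on $p$, a retained vertex of generation $p$ has the following properties:

- if $p\ge1$, it receives its first child in block $p$, during the first unit of its parent's local time;
- it has local time at least $2+(x_p^i)^2$ in each block $i\ge\max(p,1)$;
- it has at least $m_p$ children, all leaves, before block $p+1$.

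Indeed, for the second property, the entries counted in (G1) fall within the parent's guaranteed local time. One more entry is supplied by the first entry of the block if $p=0$, by the arrival at which the vertex receives its first child if $i=p$, and by the ring in $(1,2]$ otherwise. Since $X^r=0$, everything required in block $r$ happens during the first visit to $v$.

Let $Z(v)$ be the number of retained labels of generation $r$. Labels are good independently, with probability at least $\exp(-|a_p+\mathbf 1|^2-Cr)$ in generation $p$. Start from $q$ independent copies and take $C_1$ large. If generation $p-1$ has at least $e^{\hat S_{p-1}}$ retained labels, then the number in generation $p$ is binomial with mean at least $2e^{\hat S_p}$. The same holds for generation $0$. Chernoff's bound, applied $r+1$ times, finishes the proof. ∎

**Corollary 1.** For $1<\mu<\lambda$ there are $K\ge1$ and $r_0$ such that the following holds for $r\ge r_0$ and $l\ge1$. Given $\mathcal G_{b,l}$, each star $v$ of $T_b$ at level $l$ is *fertile* with probability at least $e^{-Kr}$, independently of the others. If $v$ is fertile, at least $\exp(\mu^r)$ vertices of level $l+r$ receive their first child during the first visit to $v$ in its block $r$.

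*Proof.* Constants here may depend on $\mu$. Take $M=0$, $X=0$ and $a_p^i=A\mu^{p-i/2}$. With $\kappa=\mu/(\mu-1)$,
$$|a_p|^2\le A^2\kappa\mu^p,\qquad g_p=A^2\kappa^2\mu^p(1-\mu^{-p-1})^2/k\quad(p\ge1).$$
So $g_{p-1}/(A^2\kappa\mu^p)$ tends to $1/(k(\mu-1))$, which we write as $1+4\eta$ with $\eta>0$.

Let $A^2$ be a large constant times $r$. Then $|a_p+\mathbf 1|^2+C_1r\le(1+2\eta)A^2\kappa\mu^p$. Hence $\hat S_p-\hat S_{p-1}\ge r\mu^p$ for all $p$ beyond some constant. It follows that $\hat S_p\ge Q-C'r$ for all $p$, and that $\hat S_r\ge Q+\mu^r$ for large $r$.

Take $q=\lceil e^{(C'+1)r}\rceil$. By Proposition 2, the sum of $q$ copies of $Z(v)$ is at least $q\exp(\mu^r)$ with probability at least $1/2$. Therefore $\mathbb P(Z(v)\ge\exp(\mu^r))\ge1/(2q)$. Call $v$ fertile on this event. ∎

## 4 NRRW with even step parameter

### 4.1 Height of the tree and recurrence

We first show that the height almost keeps up with the number of phases.

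**Lemma 5.** Almost surely, $H_j=j^{1-o(1)}$.

*Proof.* Since $H_j\le j$, only the lower bound is needed. Fix $\mu$ and $K$ as in Corollary 1. For $l\ge1$, call $(b,l)$ *$q$-rich* if at least $q$ vertices of level $l$ receive their first child in phase $b$. These vertices are stars of $T_b$.

For every $q$, a $q$-rich pair exists almost surely. Indeed, while the height is $1$, rule (R) increases it with probability at least $3^{-k}$ in each phase in which the root is passive. Once $H_b\ge2$, the tree $T_b$ has a star other than the root. Corollary 1 then bounds the conditional probability of a $q$-rich pair below by a positive constant independent of $b$. Lévy's zero–one law gives the claim.

Next, let $r\ge r_0$ be large and suppose that $(b,l)$ is $e^{3Kr}$-rich. We claim that, with probability at least $1-3/r$ given $\mathcal F_b$,
$$(b',l+r)\text{ is }\exp(\mu^r)\text{-rich for some }b'\le b+12rl.\tag{4}$$
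By Lemma 1(a), for each of the stars, $b_r-b$ is dominated by twice a sum of $r$ independent geometric variables of mean $2l+1$. By Chebyshev's inequality it exceeds $12rl$ with probability at most $1/r$. So with probability at least $1-2/r$, at least half of the stars have $b_r\le b+12rl$. By Corollary 1, one of these is fertile except with probability $\exp(-e^{2Kr}/2)$. This proves (4).

Fix a large $n_0$. Start from the first $e^{3K2^{n_0}}$-rich pair, and apply (4) successively with $r=2^n$ for $n\ge n_0$, each time stopping at the first suitable phase. With probability at least $1-6\cdot2^{-n_0}$, this produces for every $n\ge n_0$ an $\exp(\mu^{2^n})$-rich pair at level $O(2^n)$ and phase $O(4^n)$. The implied constants are random.

For each large $m$, apply (4) once more with $r=2^m$, from the pair with $n=\lceil\sqrt m\,\rceil$. The failure probabilities are summable. Hence, for all large $m$, height $2^m$ is reached by phase $O(2^{m+\sqrt m})$. Let $n_0\to\infty$. ∎

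**Theorem 1.** For every even $s$, almost surely,
$$\lim_{t\to\infty}\frac{H(t)}{\log\log t}=\frac1{\log(1+2/s)} .$$

*Proof.* For $t$ in phase $J+1$ we have $N_J\le N(t)\le N_{J+1}$ and $H_J\le H(t)\le H_J+1$. So it is enough to prove that $\log\log N_J\sim H_J\log\lambda$.

Apply Proposition 1 to the root, followed by Lemma 2 and Borel–Cantelli. This gives $\log N_J\le CJ^3\lambda^{H_J}$ for all large $J$. By Lemma 5, $\log J=o(H_J)$, which proves the upper bound.

For the lower bound we show that a deep vertex can only appear after many stars have had the chance to be fertile. Fix $1<\mu<\lambda$ and $0<\varepsilon<1/4$. For a large integer $H$, put
$$l=\lceil\varepsilon H\rceil,\qquad r=H-2l,\qquad j=\lfloor H^{1+\varepsilon/2}\rfloor .$$
For phases $\beta_l<\dots<\beta_{H-1}\le j$ of alternating parity, let $\Sigma_\beta$ be the set of vertices of level $l$ that receive their first child in phase $\beta_l$ and are visited in each of $\beta_{l+1},\dots,\beta_{l+r}$. We exclude two events.

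The first is that, for some $\beta$, we have $|\Sigma_\beta|\le e^{2Kr}$ and a member of $\Sigma_\beta$ is visited in all of the remaining $l-1$ phases of $\beta$. By Lemma 1(a), its probability is at most
$$\binom j{H-l}e^{2Kr}(2l+1)^{-(l-1)}\le e^{O(H)}H^{-\varepsilon H/2}.$$

The second is that, for some $b<b'\le j$, more than $e^{2Kr}$ stars of $T_b$ at level $l$ begin their block $r$ by phase $b'$, and none of them is fertile. This set of stars is $\mathcal G_{b,l}$-measurable. By Corollary 1, the probability is at most $j^2\exp(-e^{Kr})$.

Both bounds are summable in $H$, so almost surely neither event occurs for large $H$.

Now take $J$ large and $H=H_J$. By Lemma 5, $J\le j$. Choose a vertex of level $H$ in $T_J$, and let $\beta_m\le J$ be the phase in which its ancestor at level $m$ received its first child. These phases increase and alternate in parity. The ancestor at level $l$ is visited in every $\beta_m$ with $m\ge l$. Since the first event fails, $|\Sigma_\beta|>e^{2Kr}$.

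Every member of $\Sigma_\beta$ is a star of $T_{\beta_l}$ and begins its block $r$ by phase $\beta_{l+r}$. Since the second event fails, $N_J\ge\exp(\mu^r)$. Let $\varepsilon\to0$ and $\mu\to\lambda$. ∎

**Corollary 2.** Let $\Pi(t)$ be the number of loop traversals, and $R(t)$ the number of visits to the root, in the first $t$ steps. Almost surely,
$$\Pi(t)=(\log\log t)^{1+o(1)},\qquad R(t)\le\exp\big((\log\log t)^{1+o(1)}\big).$$

*Proof.* The first statement combines Lemma 5 and Theorem 1. The local time $L$ of the root in a phase is exponential of rate $2$, so $\mathbb E[(1+L)e^{L/k}]<\infty$. By Lemma 4, the expected final degree of the root and the expected number of its visits in a phase are both at most $C$ times its initial degree. So the expected number of visits in the first $j$ phases is at most $C^j$. Markov's inequality and Borel–Cantelli give $R(t)\le e^{O(\Pi(t))}$. ∎

### 4.2 Fraction of leaves

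The bounds of Section 3 match for large families of stars. We need them at every time, including the middle of a phase, so we order the stars by when the walker reaches them.

For $t$ in phase $J$, let $A(t)$ count the vertices born in phase $J$ by step $t$. Let $B(t)$ count the vertices that received their first child in phase $J$ by step $t$.

**Lemma 6.** Almost surely, for all large $J$ and all $t$ in phase $J$,
$$A(t)\le e^{CJ^{14}}I(t)^{\lambda+C/J},\qquad B(t)\le e^{CJ^{14}}N(t)^{1/\lambda+C/J}.$$

*Proof.* We work up to phase $J$.

*Step 1: classes.* Call $v\ne o$ *open* if, in some phase up to $J$, it is visited while it is passive and has a child. Let $b+1$ be the first such phase. Then $v$ is a star of $T_b$, and its blocks relative to $b$ have $b_1=b+1$. Every non-root vertex with a grandchild in $T_J$ is open.

The *class* of an open vertex is $(b,l,r,M,X)$. Here $l$ is its level, $r$ is the number of blocks it begins by phase $J$, $M$ is the integer part of the logarithm of its number of children in $T_b$, and $X^i=\lfloor\sqrt{y_i(v)}\rfloor$.

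Define *pioneers* by induction on the level. The root is a pioneer, and forms a class of its own with $b=1$, $X=0$ and $M=\log N_1$. A *candidate* is an open child of a pioneer. Order the candidates of each class by the time of the first entry in their last block. The first $q_0=2^{J^7}$ of them are pioneers.

The ordered list of candidates of a class is $\mathcal G_{b,l}$-measurable. Indeed, the ancestors of a candidate have smaller values of $b$ and $l$. Their classes therefore consist of vertices of $T_b$ at levels less than $l$, whose data and order are determined by $\mathcal G_{b,l}$.

*Step 2: estimates for one class.* Fix a class with $|X|\le J^5$ and $M\le J^{13}$. Let $q$ be a power of $2$ with $q_0\le q\le\exp(J^{13})$, and put $Q=\log q$. Write $V_{r'}=V_{r'}(Q,M,X)$ and $V_r^\circ=V_r(Q,M,X^\circ)$. We claim that the following hold with probability at least $1-Ce^{-J^2}$.

(i) For $r'\le r$, the first $2q$ candidates (all of them, if there are fewer) have at most $\exp((1+C/J)V_{r'})$ descendants born by the end of block $r'$.

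(ii) If there are at least $q$ candidates, then once the first $q$ have completed the first visit of their last block, the tree has at least $\exp((1-C/J)V_r^\circ)$ vertices and at least $\exp((1-C/J)V_{r-1})$ non-leaves.

For (i), Proposition 1 gives the exponent $V_{r'}(Q',M+1,X+(2J+3)\mathbf 1)$, with $Q'=Q+\log2+C_0J^2$. The shift in $X$ can be moved into $a_0$. This increases $|a_0|^2$ by at most $Q'/J+CJ^4$. The shift in $M$ can be moved into $Q$. Since $Q\ge J^7\log2$, the exponent is at most $V_{r'}((1+C/J)Q,M,X)\le(1+C/J)V_{r'}$.

For (ii), take a feasible plan for $(Q,M,X^\circ)$. Put $\theta=1-J^{-2}$ and $a_p'=\theta^{p+1}a_p$. Then
$$g_p'\ge\theta^{2p+2}g_p,\qquad |a_p'+\mathbf 1|^2\le\theta^{2p+1}|a_p|^2+J^3 .$$
For the new plan, therefore,
$$\hat S_p\ge(1-\theta)Q-2J^4+\Big[\theta Q-\theta|a_0|^2+\theta^2g_0-\theta^3|a_1|^2+\dots-\theta^{2p+1}|a_p|^2\Big].$$
The weights in the bracket are nonincreasing, and the unweighted partial sums are nonnegative. By Abel summation the bracket is at least $\theta^{2p+1}S_p$. Hence $\hat S_p\ge J^4+\theta^{2p+1}S_p$.

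Apply Proposition 2 with $\Delta=J^4$. An optimal plan gives the bound on the number of vertices. An optimal plan of length $r-1$, extended by zeros, has $S_r=V_{r-1}$ and gives the bound on the non-leaves. This proves the claim.

There are $e^{O(J\log J)}$ choices of the class and of $q$. By Borel–Cantelli we may assume that (i) and (ii) hold for all of them. We may likewise assume the conclusions of Proposition 1 for the root and for the pioneers of each such class.

*Step 3: pioneers have few children and grandchildren.* For the pioneers of one such class, Proposition 1(b) bounds each total local time by $Y^2$, where $Y=|X|+J^4$. Proposition 1(a) and Lemma 2 bound their total number of children and grandchildren by $\exp((\sqrt M+4Y)^2)$. So a candidate child has class data $(M',X')$ with
$$|X'|\le|X|+J^4,\qquad\sqrt{M'}\le\sqrt M+4Y .$$
There are at most $J$ levels. By induction from the root, every candidate has $|X|\le J^5$ and $\sqrt M\le5J^6$, so its class is covered by Step 2. Summing over classes, the pioneers, their children and their grandchildren number at most $\exp(J^{13})$. This also bounds the number of candidates.

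*Step 4: the other vertices.* Let $w$ be counted by $A(t)$ or $B(t)$, and suppose it is not a pioneer or a child or grandchild of one. Let $v$ be its non-pioneer ancestor closest to the root. Then $v$ has a grandchild, so it is a candidate, and its rank exceeds $q_0$. The walker has visited $v$ in phase $J$ by step $t$. Thus phase $J$ belongs to the last block of $v$, and that block has begun.

Let $q(t)>q_0$ be the number of candidates in the class of $v$ whose last block has begun by step $t$. They form an initial segment of the list. Choose a power of two $q$ with $q<q(t)\le2q$. The first $q$ candidates have completed the first visit of their last block, because a later one has been entered. By (ii),
$$\log I(t)\ge(1-C/J)V_{r-1},\qquad\log N(t)\ge(1-C/J)V_r^\circ .$$

By (i), the contribution of this class to $A(t)$ is at most $\exp((1+C/J)V_r)$. A vertex counted by $B(t)$ is active in block $r$, so it was born before that block. The contribution to $B(t)$ is therefore at most $\exp((1+C/J)V_{r-1})$.

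Finally, Lemma 3 with $\varepsilon=1/J$ gives
$$V_r\le(\lambda+1/J)V_{r-1}+CJ^{14},\qquad V_{r-1}\le(1/\lambda+C/J)V_r^\circ+CJ^{14}.$$
Combine these bounds, sum over the classes, and add the vertices of Step 3. ∎

**Theorem 2.** For every even $s$, almost surely,
$$\lim_{t\to\infty}\frac{\log I(t)}{\log t}=\frac s{s+2}.$$

*Proof.* Fix a large $J_0$, and let $t$ lie in a phase $J>J_0$. Apply Lemma 6 at time $t$ and at the ends of phases $J_0+1,\dots,J-1$. Since $I$ and $N$ are nondecreasing,
$$N(t)\le N_{J_0}+Je^{CJ^{14}}I(t)^{\lambda+C/J_0},\qquad I(t)\le N_{J_0}+Je^{CJ^{14}}N(t)^{1/\lambda+C/J_0}.$$
By Corollary 2, $J^{14}=o(\log t)$. Let $t\to\infty$ and then $J_0\to\infty$. The ratio $\log I(t)/\log N(t)$ tends to $1/\lambda=s/(s+2)$. ∎

**Corollary 3.** For every even $s$, the fraction of leaves in the tree with $n$ vertices is almost surely $1-n^{-2/(s+2)+o(1)}$. In particular, the empirical degree distribution converges to the point mass at $1$.

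## 5 Final Remarks

The factor $1+2/s$ governs both the height and the leaves. It is the best growth of the logarithm of the population in one generation, and it is also the limiting ratio of $\log N(t)$ to $\log I(t)$. The argument requires many generations, while generations appear only on the scale $\log\log t$. This may explain why simulations with large even $s$ show a different degree distribution.

Two questions remain open. We expect that $\Pi(t)$ has exact order $\log\log t$, and that $R(t)$ is a power of $\log t$. Corollary 2 proves neither statement. A natural route would be to show that a positive proportion of the visits to the root occur at multiples of $s$, which our estimates do not address.
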